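\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\id}{\mathop{\rm id}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\arsinh}{\mathop{\rm arsinh}\nolimits}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}

\title{Complete alternating surfaces and the Anosov property
of $4$-cyclic harmonic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

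\begin{abstract}
A $4$-cyclic harmonic bundle, one of whose arrows is an isomorphism of
line bundles, determines a representation into $\PU(m,n+1)$ and an
equivariant $\partial$-alternating surface in the complex
pseudo-hyperbolic space $\CH^{m,n}$. In real rank two, Li and Zhang
conjectured that the complete surfaces are embedded, and that the
non-maximal representations of closed surface groups obtained in this way
are Anosov. We prove both statements, and we extend them to all
signatures with explicit estimates. Here completeness refers to the
metric defined by the distinguished arrow. We show by an example that it
cannot be weakened to completeness of the induced metric.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{$4$-cyclic harmonic bundles and $\partial$-alternating surfaces}
\label{subsec;setting}

Let $X$ be a connected Riemann surface with universal cover $\Xt$.
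Fix integers $m\geq 1$ and $n\geq 0$.
We consider Higgs bundles $(E,\theta)$ on $X$ of the form
\[
 E=E_0\oplus E_1\oplus E_2\oplus E_3,\qquad
 \theta=\theta_0+\theta_1+\theta_2+\theta_3,\qquad
 \theta_j:E_j\longrightarrow E_{j+1}\otimes K_X ,
\]
where the indices are taken modulo $4$, the ranks of $E_0,E_1,E_2,E_3$
are $1,1,n,m-1$, and \emph{$\theta_0$ is an isomorphism}.
Let $h$ be a Hermitian metric for which the $E_j$ are orthogonal, and let
$\nabla$ and $R(h)$ be its Chern connection and curvature.
Following Li and Zhang \cite{LZ}, we call $(E,\theta,h)$ a
\emph{$4$-cyclic harmonic bundle} if $R(h)+[\theta,\theta^{\dagger}]$ is
a scalar $2$-form.

The connection $D=\nabla+\theta+\theta^{\dagger}$ is then projectively
flat, and it preserves the Hermitian form
\[
 Q=h_{|E_0}\oplus(-h_{|E_1})\oplus h_{|E_2}\oplus(-h_{|E_3}).
\]
We obtain a holonomy representation $\rho:\pi_1(X)\to\PU(m,n+1)$ and an
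equivariant harmonic map from $\Xt$ to the symmetric space of
$\PU(m,n+1)$. Let $\CH^{m,n}$ be the space of $Q$-positive lines, with
the pseudo-K\"ahler metric of complex signature $(m,n)$ induced by $-Q$.
The line bundle $E_0$ defines an equivariant spacelike immersion
\[
 f:\Xt\longrightarrow \CH^{m,n}.
\]
By \cite[\S1.2]{LZ}, these are exactly the \emph{$\partial$-alternating
immersions}. They include the maximal surfaces in the real
pseudo-hyperbolic spaces $\mathbb{H}^{2,n}$.

We define a conformal metric on $X$ by
$g(u,u)=|\theta_0(u)|_h^2$, and we denote by $d$ its distance on $\Xt$.
We say that $(E,\theta,h)$, or $f$, is \emph{complete} if $g$ is
complete. This is the hypothesis under which the estimates of
\cite[\S2.2]{LZ} are made. Let $\|\theta_j\|$ be the operator norm of
$\theta_j(u)$ for a $g$-unit vector $u$.

The group has real rank two when $m=2$ and $n\geq1$, or when $n=1$ and
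$m\geq 2$. In these cases Li and Zhang proved, for compact $X$, that the
non-maximal representations $\rho$ are quasi-isometric embeddings and
have cocompact domains of discontinuity. They obtained families of such
representations, of small codimension in the character variety, for every
non-maximal Toledo invariant. They proposed the following.

\begin{conj}[{\cite[Conjecture 1]{LZ}}]\label{conj;LZ}
Suppose that the group has real rank two.
\begin{enumerate}
\item[(1)] A complete $\partial$-alternating immersion is an embedding.
\item[(2)] If $X$ is compact and $\rho$ is not maximal, then $\rho$ is Anosov.
\end{enumerate}
\end{conj}

In this paper, we settle Conjecture \ref{conj;LZ}. Our theorems hold for
all $m$ and $n$.

\subsection{Embeddedness of complete surfaces}

A complete maximal surface in $\mathbb{H}^{2,n}$ is embedded because it
is a spacelike submanifold of the largest possible dimension, and hence a
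graph \cite{CTT,LTW}. This argument is not available in $\CH^{m,n}$ for
$m\geq2$, where there are $2m$ real spacelike directions.
We prove instead an inequality between any two points of the surface.
Set $F=E_0\oplus E_3$, and identify the fibers of $E$ over $\Xt$ by
parallel transport (see \S\ref{subsec;flat}).

\begin{thm}[Theorem \ref{thm;separation}]\label{intro;embedding}
Suppose that $(E,\theta,h)$ is complete. Let $P,P'\in\Xt$, and let
$x\in F_P$ and $x'\in F_{P'}$ satisfy $Q(x,x)=Q(x',x')=1$. Then
\[
 |Q(x,x')|\geq\cosh d(P,P').
\]
In particular, $f$ is a proper embedding.
\hfill\qed
\end{thm}

Equality holds when $m=1$ and $n=0$. The theorem also implies that the
harmonic map is a bi-Lipschitz embedding of $(\Xt,g)$
(Corollary \ref{cor;bilipschitz}). For the non-maximal bundles of real
rank two on a compact surface, this consequence is due to \cite{LZ}.

The metric induced by $f$ is $(1+\|\theta_3\|^2)g$. One might read the
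word ``complete'' in Conjecture \ref{conj;LZ} as referring to this larger
metric. With that reading the statement is false.

\begin{thm}[Proposition \ref{prop;example}]\label{intro;example}
For all $m\geq2$ and $n\geq0$, there is a $\partial$-alternating
immersion of a disc into $\CH^{m,n}$ which is not injective and whose
induced metric is complete.
\hfill\qed
\end{thm}

\subsection{The Anosov property}

For a linear map $T$ between Hermitian vector spaces, let
$\sigma_1(T)\geq\sigma_2(T)\geq\cdots$ be its singular values. Let
$T_{P,P'}:E_P\to E_{P'}$ be the parallel transport on $\Xt$. For a
complete bundle we always have $\|\theta_2\|\leq1$
(Proposition \ref{prop;bounds}). The main result of this paper says that
a uniform strict inequality forces a singular value gap. The surface need
not be compact, and nothing is assumed about $\theta_1$ and $\theta_3$.

\begin{thm}[Theorem \ref{thm;gap}]\label{intro;gap}
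Suppose that $(E,\theta,h)$ is complete and that
$b=\sup_X\|\theta_2\|<1$. There is a constant $C$, depending only on $b$,
such that
\[
 \log\frac{\sigma_1(T_{P,P'})}{\sigma_2(T_{P,P'})}
 \geq(1-b)\,d(P,P')-C\qquad(P,P'\in\Xt).
\]
\hfill\qed
\end{thm}

We call a representation \emph{projective Anosov} if it is Anosov, in the
sense of \cite{Labourie,GW}, with respect to the stabilizer of an
isotropic line.

\begin{thm}[Theorem \ref{thm;compact}]\label{intro;compact}
Suppose that $X$ is compact. Then one of the following holds:
\begin{itemize}
\item[(i)] $\|\theta_2\|<1$ everywhere, and $\rho$ is projective Anosov;
\item[(ii)] $\|\theta_2\|\equiv1$, and $(E,\theta,h)$ has a direct summand
which contains $E_0\oplus E_1$ and is a maximal $\U(k+1,k+1)$-harmonic
bundle for some $k\geq1$.
\end{itemize}
In real rank two, (ii) implies that $\rho$ is maximal. Hence every
non-maximal $\rho$ is projective Anosov.
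\hfill\qed
\end{thm}

\begin{rem}
{\rm Conjecture \ref{conj;LZ} (2) was known for $\PU(2,2)$, by the work of
Zhang \cite{Zhang} (see \cite[\S1.3]{LZ}). It was also known for the
representations that come from maximal representations into
$\mathrm{SO}_0(2,n+1)$ \cite{BILW}. Anosov representations have been
constructed from other families of cyclic Higgs bundles in
\cite{Filip,BD,BDL}.}
\end{rem}

\begin{rem}
{\rm The idea of following the gradient lines of the norm of a component
of a flat section is due to Filip \cite{Filip}, and was developed in
\cite{Zhang}. We use the indefinite quantity $|s_1|^2-|s_2|^2$, whose
derivative does not involve $\theta_1$ or $\theta_3$. We also replace its
gradient by a different vector field, along which the transverse growth
can be controlled. The inequality that controls it
(Lemma \ref{lem;contraction}) is in the spirit of Rugh's contraction
principle for complex cones \cite{Rugh}.}
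\end{rem}

\subsection{Organization of the paper}
Section \ref{sec;estimates} contains the pointwise bounds for the Higgs
field and the analysis of the equality case.
In Section \ref{sec;embedding}, we introduce the flow associated with a
flat section, and we prove Theorems \ref{intro;embedding} and
\ref{intro;example}.
In Section \ref{sec;anosov}, we estimate the parallel transport along
this flow, and we prove Theorems \ref{intro;gap} and \ref{intro;compact}.

\section{Estimates for the Higgs field}\label{sec;estimates}

In this section, we bound $N_j:=\|\theta_j\|^2$ for a complete bundle.
Note that $N_0=1$. We apply the Cheng--Yau maximum principle in the
metric $g$, whose curvature is automatically bounded from below. This is
the method of Li and Mochizuki \cite{LM} for the Toda equation. It was
applied to the present bundles in \cite[\S2.2]{LZ}, where the
Hilbert--Schmidt norm of $\theta_2$ is estimated. That gives
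$\|\theta_2\|\leq 1$, and its equality case, in real rank two.
To treat all ranks we work with operator norms.

In a holomorphic coordinate we write $g=g_0|dz|^2$ and
$\triangle=g_0^{-1}\partial_z\partial_{\bar z}$. Thus $\triangle$ is a
quarter of the Laplace--Beltrami operator, and the Gaussian curvature is
$K_g=-2\triangle\log g_0$.

\subsection{Maximum principles}

Let $\psi$ be a function which is continuous near $P$. A \emph{support
function} for $\psi$ at $P$ is a smooth function $\varphi$ near $P$ such
that $\varphi\leq\psi$ and $\varphi(P)=\psi(P)$. We need the following
form of the maximum principle of Cheng and Yau \cite{ChengYau}. We
include the usual proof, since our functions are not smooth.

\begin{lem}\label{lem;CY}
Let $(X,g)$ be complete with $K_g\geq-4$. Let $a,c>0$, and let
$N:X\to[0,\infty)$ be continuous. Suppose that at each point $P$ with
$N(P)>0$, the function $\log N$ has a support function $\varphi$ with
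$\triangle\varphi(P)\geq aN(P)-c$. Then $N\leq c/a$.
\end{lem}
\pf
Fix $P_0$ with $N(P_0)>0$, and let $r$ be the distance from $P_0$. For
$L>0$, the function $(L^2-r^2)^2N$ attains its maximum on $\{r\leq L\}$ at
a point $P$ with $r(P)<L$ and $N(P)>0$. By the Laplacian comparison
theorem, $\triangle r^2\leq 2+r$ at $P$. Here, if $P$ is a cut point, we
replace $r$ by a smooth upper barrier as in \cite{Calabi}. The function
$\varphi+2\log(L^2-r^2)$ has a local maximum at $P$. Hence, at $P$,
\[
 aN-c\leq\frac{2(2+r)}{L^2-r^2}+\frac{2r^2}{(L^2-r^2)^2}.
\]
It follows that
$aL^4N(P_0)\leq a(L^2-r^2)^2N(P)\leq cL^4+2(3+L)L^2$.
Let $L\to\infty$.
\hfill\qed

\vspace{.1in}
We also use the strong maximum principle of Calabi \cite{Calabi} in the
following form. Let $\psi\leq0$ be a continuous function on a connected
surface, which has at every point a support function $\varphi$ with
$\triangle\varphi\geq2\psi$ at that point. If $\psi$ vanishes somewhere,
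then $\psi\equiv0$.

\subsection{Bounds for the operator norms}

The scalar term in the Hitchin equation cancels in all the formulas of
this section, so we omit it. Let $v$ be a nowhere vanishing local
holomorphic section of $E_j$, and let $u$ be a unit tangent vector. The
Hitchin equation gives
\begin{equation}\label{eq;bochner}
 \triangle\log|v|^2
 =\frac{|\theta_{j-1}(u)^{\dagger}v|^2-|\theta_j(u)v|^2
 +|(\nabla_uv)^{\perp}|^2}{|v|^2},
\end{equation}
where $\perp$ is the component orthogonal to $v$. Applying this to frames
of $E_0$ and $E_1$, we obtain
\begin{equation}\label{eq;curvature}
 \triangle\log g_0=2-N_1-N_3,\qquad K_g=2(N_1+N_3)-4\geq-4.
\end{equation}

\begin{lem}\label{lem;support}
Let $j\in\{1,2,3\}$ and $N_j(P)>0$. Let $v\in E_{j,P}$ be a unit vector
with $|\theta_j(u)v|^2=N_j(P)$, and set
$v'=\theta_j(u)v/|\theta_j(u)v|$. Then $\log N_j$ has a support function
$\varphi$ at $P$ such that, at $P$,
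\begin{equation}\label{eq;support}
 \triangle\varphi=2N_j-2+N_1+N_3
 -|\theta_{j-1}(u)^{\dagger}v|^2-|\theta_{j+1}(u)v'|^2+e
\end{equation}
with $e\geq0$. If $e=0$ and $d\varphi(P)=0$, then
$(\nabla\theta_j)v=0$ at $P$.
\end{lem}
Here $\nabla\theta_j$ is defined using the Chern connections of $h$ and
$g$.

\vspace{.05in}
\pf
Extend $v$ to a local holomorphic section with $\nabla v(P)=0$. Write
$\theta_jv=w\,dz$, and set
\[
 \varphi=\log|w|^2-\log|v|^2-\log g_0 .
\]
This is a support function for $\log N_j$. At $P$ we have
$|\theta_j(u)^{\dagger}v'|^2=N_j$. So (\ref{eq;support}) follows from
(\ref{eq;bochner}) for $w$ and $v$ and from (\ref{eq;curvature}), with
$e=|(\nabla_uw)^{\perp}|^2/|w|^2$. If $e=0$, then $\nabla(\theta_jv)$ is
proportional to $\theta_jv$ at $P$. Since $\theta_jv$ is holomorphic,
$d\varphi(P)=0$ implies that the factor is zero.
\hfill\qed

\begin{prop}\label{prop;bounds}
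Suppose that $(E,\theta,h)$ is complete. Then
\[
 N_2\leq1,\qquad N_1\leq\frac43,\qquad N_3\leq\frac43 .
\]
In particular, $\theta(u)+\theta(u)^{\dagger}$ has operator norm at most
$3$ for every unit vector $u$.
\end{prop}
\pf
For $j=2$, the formula (\ref{eq;support}) reads
\begin{equation}\label{eq;N2}
 \triangle\varphi=2(N_2-1)
 +\bigl(N_1-|\theta_1(u)^{\dagger}v|^2\bigr)
 +\bigl(N_3-|\theta_3(u)v'|^2\bigr)+e\geq2N_2-2 .
\end{equation}
By (\ref{eq;curvature}) and Lemma \ref{lem;CY}, we obtain $N_2\leq1$.
For $j=1,3$, we then have
$\triangle\varphi\geq3N_j-2-N_0-N_2\geq3N_j-4$, and we apply
Lemma \ref{lem;CY} again. Finally, the operator norm of $\theta(u)$ is
$\max_j\|\theta_j\|\leq2/\sqrt3$.
\hfill\qed

\subsection{The case of equality}

\begin{prop}\label{prop;equality}
Suppose that $(E,\theta,h)$ is complete, and that $N_2=1$ at some point.
Then $N_2\equiv1$. Moreover, there are $\nabla$-parallel subbundles
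$V\subset E_2$ and $W\subset E_3$ of the same rank $k\geq1$ with the
following properties.
\begin{itemize}
\item $\theta_2:V\to W\otimes K_X$ is an isomorphism.
\item $E'=E_0\oplus E_1\oplus V\oplus W$ and its orthogonal complement
$E''$ are $\theta$-invariant.
\end{itemize}
\end{prop}
\pf
By (\ref{eq;N2}), the support functions of $\psi=\log N_2\leq0$ satisfy
$\triangle\varphi\geq2(e^{\psi}-1)\geq2\psi$. The strong maximum
principle shows that the closed set $\{N_2=1\}$ is open. Hence
$N_2\equiv1$.

Set $S=\theta_2(u)^{\dagger}\theta_2(u)$, which is independent of the unit
vector $u$. Let $P$ be any point, and let $v\in\ker(1-S)_P$ be a unit
vector. The function $\varphi$ of Lemma \ref{lem;support} has a local
maximum at $P$. Hence $d\varphi(P)=0$, and all four non-negative terms in
(\ref{eq;N2}) vanish. This means that
\begin{equation}\label{eq;equality}
 \theta_1(u)E_1\subset\C v,\qquad
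 \theta_3(u)=0\ \text{ on }(v')^{\perp},\qquad
 (\nabla\theta_2)v=0 .
\end{equation}
The dual bundle, graded by
$(E_1^{\vee},E_0^{\vee},E_3^{\vee},E_2^{\vee})$, is a $4$-cyclic harmonic
bundle with the same metric $g$. The last equation of (\ref{eq;equality})
for the dual bundle is $(\nabla\theta_2)^{\dagger}v'=0$. Since
\[
 \nabla^{1,0}S=\theta_2^{\dagger}\,\nabla\theta_2,\qquad
 \nabla^{0,1}S=(\nabla\theta_2)^{\dagger}\,\theta_2 ,
\]
we conclude that $\nabla S$ vanishes on $\ker(1-S)$.

The metric $h$ is real analytic, by elliptic regularity. So the set $X_0$
where $\dim\ker(1-S)$ takes its least value $k\geq1$ is open and dense. On
$X_0$ the kernel is a subbundle. It is parallel, because a section $v$ of
it satisfies $(1-S)\nabla v=(\nabla S)v=0$. Fix $P_0\in X_0$. Transport a
vector of $\ker(1-S)_{P_0}$ along a real analytic path from $P_0$. It lies
in $\ker(1-S)$ for a short time, and hence for all time by analyticity.
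Every smooth path is a $C^1$-limit of analytic paths with the same end
points, so the same holds along all paths. Therefore $\ker(1-S)_{P_0}$
generates a parallel subbundle $V$ on $X$, which equals $\ker(1-S)$ on
$X_0$.

Set $W=\theta_2(u)V$. It is parallel because $\nabla\theta_2$ vanishes on
$V$. Since $S=1$ on $V$, the map $\theta_2(u)$ sends $V^{\perp}$ into
$W^{\perp}$. The first two relations of (\ref{eq;equality}) complete the
proof that $E'$ and $E''$ are $\theta$-invariant.
\hfill\qed

\section{Embeddedness of complete surfaces}\label{sec;embedding}

In \S\ref{subsec;flat}--\S\ref{subsec;separation}, we assume that
$(E,\theta,h)$ is complete. Our two tools are:
\begin{itemize}
\item the bound $\|\theta_2\|\leq1$ of Proposition \ref{prop;bounds};
\item the reversed Cauchy--Schwarz inequality in the two summands of
$E=F\oplus F^{\perp}$. The form $Q$ has exactly one positive direction on
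$F=E_0\oplus E_3$, and exactly one negative direction on
$F^{\perp}=E_1\oplus E_2$.
\end{itemize}

\subsection{Flat sections}\label{subsec;flat}

The surface $\Xt$ is not a sphere, since the harmonic map would then be
constant. Hence we can multiply the pull back of $h$ by a positive
function so that $D$ becomes flat on $\Xt$. This does not change $g$ or
the $N_j$, and it changes each $T_{P,P'}$ only by a scalar. We work with
this flat bundle from now on.

Hermitian forms are linear in the first variable. We write
$\langle\cdot,\cdot\rangle$ and $|\cdot|$ for $h$, and we set
$Q(s)=Q(s,s)$. The component of a vector $s$ in $E_j$ is $s_j$.
For a tangent vector $u$, set
\[
 B_u=-\theta_0(u)^{\dagger}-\theta_2(u):F^{\perp}\to F,\qquad
 C_u=-\theta_0(u)-\theta_2(u)^{\dagger}:F\to F^{\perp}.
\]
The connection
$D'=\nabla+\theta_1+\theta_1^{\dagger}+\theta_3+\theta_3^{\dagger}$
preserves $F$, $F^{\perp}$ and $Q$. A section $s=x+y$, with $x\in F$ and
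$y\in F^{\perp}$, is $D$-flat if and only if
\begin{equation}\label{eq;flat}
 D'_ux=B_uy,\qquad D'_uy=C_ux .
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq;B}
 Q(B_uy,x)=-\langle\theta_0(u)^{\dagger}y_1,x_0\rangle
 +\langle\theta_2(u)y_2,x_3\rangle,\qquad
 Q(C_ux,y)=-Q(x,B_uy).
\end{equation}

\begin{lem}\label{lem;cone}
Let $u$ be a unit vector. Let $x,x'\in F$ and $y\in F^{\perp}$ satisfy
$Q(x)\geq 0$, $Q(x')\geq0$ and $Q(y)\leq0$. Then
\[
 |Q(B_uy,x)|\geq|x_0||y_1|-\|\theta_2\|\,|x_3||y_2|
 \geq|x_0||y_1|-|x_3||y_2|\geq\sqrt{-Q(x)Q(y)} ,
\]
and $|Q(x,x')|\geq\sqrt{Q(x)Q(x')}$.
\end{lem}
\pf
The first inequality follows from (\ref{eq;B}), because $\theta_0(u)$ is
an isometry of lines. The second is Proposition \ref{prop;bounds}. The
remaining two follow from
\[
 (p_1q_1-p_2q_2)^2-(p_1^2-p_2^2)(q_1^2-q_2^2)=(p_1q_2-p_2q_1)^2\geq0 .
\]
\hfill\qed

\subsection{The flow associated with a flat section}\label{subsec;flow}

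Fix $P\in\Xt$. Let $s=x+y$ be a flat section with $s(P)\in F_P$ and
$Q(s)=1$. Set
\[
 G=-Q(y)=|s_1|^2-|s_2|^2,\qquad\text{so that}\qquad Q(x)=1+G .
\]
By (\ref{eq;flat}), we have
\begin{equation}\label{eq;dG}
 dG(u)=2\re Q(B_uy,x).
\end{equation}
At a point where $G>0$, Lemma \ref{lem;cone} shows that the real linear
map $u\mapsto Q(B_uy,x)$ is an isomorphism from the tangent plane to $\C$.
Hence there is a unique unit vector $U$ such that
\begin{equation}\label{eq;U}
 Q(B_Uy,x)\ \text{ is real and positive.}
\end{equation}
This defines a smooth vector field $U$ on $\{G>0\}$. Set
$\varrho=\arsinh\sqrt{G}$ on $\{G\geq0\}$. By (\ref{eq;dG}) and
Lemma \ref{lem;cone},
\begin{equation}\label{eq;speed}
 U\varrho=\frac{Q(B_Uy,x)}{\sqrt{G(1+G)}}\geq1 .
\end{equation}

\begin{prop}\label{prop;flow}
We have $G>0$ on $\Xt\setminus\{P\}$. The backward trajectory of $U$ from
any point $P'\neq P$ converges to $P$, and
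$d(P,P')\leq\varrho(P')$.
\end{prop}
\pf
By (\ref{eq;speed}), the backward trajectory from a point $P'$ with
$G(P')>0$ has length at most $\varrho(P')$. Since $g$ is complete, it
converges to a point. The function $G$ vanishes at that point, for
otherwise the trajectory could be continued. Let $\Omega$ consist of $P$
and of the points of $\{G>0\}$ whose backward trajectory converges to $P$.
Then
\begin{equation}\label{eq;Omega}
 d(P,\cdot)\leq\varrho\quad\text{on }\Omega .
\end{equation}
We show that $\Omega$ is open and closed.

We have $y(P)=0$ and $D'_uy=C_ux$. So $P$ is a critical point of $G$, with
$G(P)=0$. For a unit vector $u$ at $P$, the Hessian is
\[
 -2Q(C_ux)=2\bigl(|s_0|^2-|\theta_2(u)^{\dagger}s_3|^2\bigr)
 \geq2\bigl(|s_0|^2-|s_3|^2\bigr)=2 .
\]
Hence there is a closed disc $\Delta$ around $P$ such that $G>0$ on
$\Delta\setminus\{P\}$. Let $\Delta'$ be the set of points of $\Delta$
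where $G<\min_{\partial\Delta}G$. A backward trajectory starting in
$\Delta'\setminus\{P\}$ cannot reach $\partial\Delta$, so it converges to
$P$. Thus $\Delta'\subset\Omega$. Every point of $\Omega\setminus\{P\}$
flows backward into the open set $\Delta'\setminus\{P\}$, and so do the
nearby points. Hence $\Omega$ is open.

Let $P'\neq P$ be in the closure of $\Omega$. By continuity,
(\ref{eq;Omega}) holds on that closure. In particular, $G(P')>0$. The set
$\Omega\setminus\{P\}$ is invariant under the backward flow, so the whole
backward trajectory of $P'$ lies in the closure of $\Omega$. Along it
$\varrho$ tends to $0$. By (\ref{eq;Omega}), it converges to $P$. Hence
$P'\in\Omega$, and we conclude that $\Omega=\Xt$.
\hfill\qed

\subsection{Separation of points}\label{subsec;separation}

\begin{thm}\label{thm;separation}
Let $v\in F_P$ and $v'\in F_{P'}$ satisfy $Q(v)=Q(v')=1$. Then
\[
 |Q(T_{P,P'}v,v')|\geq\cosh d(P,P').
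\]
The map $f$ is a proper embedding.
\end{thm}
\pf
Let $s=x+y$ be the flat section with $s(P)=v$. By
Proposition \ref{prop;flow},
\begin{equation}\label{eq;cosh}
 |s_0|^2\geq Q(x)=\cosh^2\varrho\geq\cosh^2d(P,P')\quad\text{at }P'.
\end{equation}
We have $Q(s(P'),v')=Q(x(P'),v')$. So the inequality follows from
Lemma \ref{lem;cone}.

Now take $v\in E_{0,P}$ and $v'\in E_{0,P'}$. The left hand side is a
continuous function of $f(P')\in\CH^{m,n}$, which equals $1$ at $f(P)$.
Hence $f(P')\neq f(P)$ for $P'\neq P$, and $f$ is proper because $g$ is
complete. Finally, $df(u)$ is the restriction of
$\theta_0(u)+\theta_3(u)^{\dagger}$ to $E_0$, which is non-zero for
$u\neq0$.
\hfill\qed

\begin{cor}\label{cor;bilipschitz}
For all $P,P'\in\Xt$, we have
\[
 d(P,P')\leq\log\sigma_1(T_{P,P'})\leq3\,d(P,P').
\]
Hence the harmonic map is a bi-Lipschitz embedding of $(\Xt,g)$ into the
symmetric space.
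\end{cor}
\pf
The upper bound follows from Proposition \ref{prop;bounds}. By the Cartan
decomposition of $\U(m,n+1)$, the block of $T_{P,P'}$ from
$(E_0\oplus E_2)_P$ to $(E_0\oplus E_2)_{P'}$ has operator norm
$\cosh\log\sigma_1(T_{P,P'})$. So the lower bound follows from
(\ref{eq;cosh}) with $v\in E_{0,P}$. The distance in the symmetric space
between the images of $P$ and $P'$ is comparable to
$\log\sigma_1(T_{P,P'})$.
\hfill\qed

\subsection{An example with complete induced metric}

\begin{prop}\label{prop;example}
Let $m\geq2$ and $n\geq0$. There is a $4$-cyclic harmonic bundle on a disc
for which $f$ is not injective and the metric induced by $f$ is complete.
\end{prop}
\pf
We may add trivial flat summands to $E_2$ and $E_3$. So it is enough to
treat the complex hyperbolic plane, for which $m=2$ and $n=0$. On $\C^3$,
let $Q(z_0,z_1,z_2)=|z_0|^2-|z_1|^2-|z_2|^2$. For small $\epsilon>0$ and
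$|z|\leq2$, set
\[
 p(z)=\int_0^ze^{2\pi it}\,dt,\qquad
 q(z)=\int_0^zt^2e^{2\pi it}\,dt,\qquad
 \eta(z)=(\epsilon p(z),\epsilon q(z),1).
\]
Then $Q(\eta)<0$, and $\eta'$ is a non-zero multiple of $(1,z^2,0)$. The
$Q$-orthogonal projection of $(1,z^2,0)$ to $\eta^{\perp}$ is
\[
 \hat f=\bigl(1+O(\epsilon^2),\ z^2+O(\epsilon^2),\
 \epsilon(\bar p-z^2\bar q)+O(\epsilon^3)\bigr),
\]
with errors in the $C^1$ sense. Thus $Q(\hat f)=1-|z|^4+O(\epsilon^2)$. So
$X=\{Q(\hat f)>0\}$ is a disc close to the unit disc, and $Q(\hat f)$
vanishes on its boundary.

Give $X$ the complex structure for which $\bar z$ is holomorphic. In the
trivial flat bundle $\C^3$, set $E_0=\C\hat f$, $E_1=\C\eta$ and $E_2=0$.
Let $E_3$ be the $Q$-orthogonal complement of $E_0\oplus E_1$. The
subbundles $E_1$ and $E_0\oplus E_1=\C\eta+\C\eta'$ are preserved by
$D^{1,0}$. The operator $D^{0,1}$ maps $E_1$ into $E_0\oplus E_1$, with
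nowhere vanishing component in $E_0$. Since $D$ preserves $Q$, it follows
that the only off-diagonal components of $D^{1,0}$ are an isomorphism
$\theta_0:E_0\to E_1\otimes K_X$ and a map
$\theta_3:E_3\to E_0\otimes K_X$. Let $h$ be $Q$ on $E_0$ and $-Q$ on
$E_1\oplus E_3$. Then $D=\nabla+\theta+\theta^{\dagger}$, and the flatness
of $D$ says that $(E,\theta,h)$ is a $4$-cyclic harmonic bundle. The
immersion $f=[\hat f]$ into the complex hyperbolic plane is proper. Hence
its induced metric is complete.

It remains to find a double point. Write $f=[1:w_1:w_2]$. We have
$p(-\bar z)=-\overline{p(z)}$ and $q(-\bar z)=-\overline{q(z)}$. Hence $X$
is invariant under $z\mapsto-\bar z$, and
\[
 (w_1,w_2)(-\bar z)=\bigl(\overline{w_1(z)},-\overline{w_2(z)}\bigr).
\]
So $f(z)=f(-\bar z)$ at every zero of
$(\im w_1,\epsilon^{-1}\re w_2)$. As $\epsilon\to0$, this map converges
uniformly to $(\im z^2,\re(\bar p-z^2\bar q))$. At a real point $z=r$, the
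second component of the limit is
\[
 \Phi(r)=\int_0^r(1-r^2t^2)\cos2\pi t\,dt .
\]
We have $\Phi(\frac14)>0$ and
$\Phi(\frac34)=-\frac{175}{512\pi}-\frac{9}{64\pi^3}<0$. Consider the
rectangle $\frac14\leq\re z\leq\frac34$, $|\im z|\leq\tau$, with $\tau>0$
small. The first component of the limit has opposite signs on the
horizontal sides, and the second has opposite signs on the vertical sides.
By the Poincar\'e--Miranda theorem, for small $\epsilon$ there is a zero
$z$ in the rectangle. It satisfies $z\neq-\bar z$.
\hfill\qed

\section{The Anosov property}\label{sec;anosov}

In this section, we compare the growth of the flat section $s$ of
\S\ref{subsec;flow} with the growth of all other flat sections modulo $s$.
In \S\ref{subsec;linear} and \S\ref{subsec;gap}, we assume that
$(E,\theta,h)$ is complete and that
\[
 b=\sup_X\|\theta_2\|<1,\qquad\delta:=1-b .
\]

\subsection{Preliminary from linear algebra}\label{subsec;linear}

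We work in a single fiber. Let $x\in F$ and $y\in F^{\perp}$ satisfy
$Q(x)>0>Q(y)$. Let $\xi\in F$ and $\eta\in F^{\perp}$ satisfy
$Q(\xi,x)=Q(\eta,y)=0$. By the signatures of $F$ and $F^{\perp}$, we have
$Q(\xi)\leq0\leq Q(\eta)$.

\begin{lem}\label{lem;norms}
We have $|\xi_0||x_0|\leq|\xi_3||x_3|$ and
$|\eta_1||y_1|\leq|\eta_2||y_2|$. Consequently,
\[
 |\xi|^2\leq\frac{|x|^2}{Q(x)}\,\bigl(-Q(\xi)\bigr),\qquad
 |\eta|^2\leq\frac{|y|^2}{-Q(y)}\,Q(\eta).
\]
\end{lem}
\pf
The orthogonality means
$\langle\xi_0,x_0\rangle=\langle\xi_3,x_3\rangle$, and $E_0$ is a line.
This gives the first inequality. With $t=|x_3|/|x_0|<1$, it implies
\[
 -Q(\xi)=|\xi_3|^2-|\xi_0|^2\geq\frac{1-t^2}{1+t^2}\,|\xi|^2
 =\frac{Q(x)}{|x|^2}\,|\xi|^2 .
\]
The argument for $\eta$ is the same.
\hfill\qed

\begin{lem}\label{lem;contraction}
Suppose that $Q(x)=Q(\eta)=1$ and $Q(y)=Q(\xi)=-1$. Then, for every unit
tangent vector $u$,
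\[
 |Q(B_u\eta,\xi)|\leq|Q(B_uy,x)|-\delta .
\]
\end{lem}
\pf
For $t\in\C$, set $x^t=x+\bar t\xi$ and $y^t=y+t\eta$. Consider the
polynomials
\begin{align*}
 p(t)&=Q(B_uy^t,x^t)=p_0+p_1t+p_2t^2,\\
 q(t)&=-\langle\theta_0(u)^{\dagger}y^t_1,x^t_0\rangle=q_0+q_1t+q_2t^2 .
\end{align*}
We have $p_0=Q(B_uy,x)$, $p_2=Q(B_u\eta,\xi)$, $|q_0|=|x_0||y_1|$ and
$|q_2|=|\xi_0||\eta_1|$. For $|t|<1$, we have $Q(x^t)>0>Q(y^t)$. So
Lemma \ref{lem;cone} gives
\[
 |p(t)|\geq(1-b)\,|x^t_0||y^t_1|=\delta\,|q(t)|>0 .
\]
Therefore, for any $\zeta\in\C$ with $|\zeta|<\delta$, the polynomial
$p-\zeta q$ has no zero in the open unit disc. Considering the product of
its roots, we obtain
\[
 |p_2-\zeta q_2|\leq|p_0-\zeta q_0| .
\]
Since $|p_0|\geq\delta|q_0|$, we can choose the argument of $\zeta$ so
that the right hand side equals $|p_0|-|\zeta||q_0|$. Letting
$|\zeta|\to\delta$, we obtain
\[
 |p_2|\leq|p_0|-\delta\,(|q_0|-|q_2|).
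\]
By Lemma \ref{lem;norms},
$|\xi_0|^2(1+|x_3|^2)\leq(1+|\xi_0|^2)|x_3|^2$. Hence $|\xi_0|\leq|x_3|$,
and similarly $|\eta_1|\leq|y_2|$. Thus
$|q_0|-|q_2|\geq|x_0||y_1|-|x_3||y_2|\geq1$ by Lemma \ref{lem;cone}.
\hfill\qed

\subsection{The singular value gap}\label{subsec;gap}

\begin{thm}\label{thm;gap}
Set $\Lambda=30/\delta$. For all $P,P'\in\Xt$, we have
\[
 \log\frac{\sigma_1(T_{P,P'})}{\sigma_2(T_{P,P'})}
 \geq\delta\,d(P,P')-7-\log(3\Lambda^5).
\]
\end{thm}
\pf
We may assume $d(P,P')\geq1$.

\vspace{.05in}
\noindent\emph{Step 1: an isotropic flat section.}
Take the flat section of \S\ref{subsec;flow} whose value at $P$ is a unit
vector of $E_0$. Let $G$ and $U$ be the associated function and vector
field. We now add to $E_3$ a trivial flat line with zero Higgs field, and
we add the unit section of this line to our flat section. The enlarged
bundle is again a $4$-cyclic harmonic bundle, with the same $g$ and $b$.
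Its parallel transport has one additional singular value, equal to $1$.
Since $\sigma_1\geq1$, this does not change $\sigma_1$ and does not
decrease $\sigma_2$. So it is enough to prove the estimate for the
enlarged bundle.

We keep the notation $s=x+y$ for the new section. The function
$Q(B_uy,x)$ has not changed, so (\ref{eq;dG}) and (\ref{eq;U}) still hold.
But now
\[
 Q(x)=-Q(y)=G .
\]
By Proposition \ref{prop;flow}, the point $P'$ lies on a trajectory of $U$
issuing from $P$, and $G(P')\geq\sinh^21>1$. Let $P_1$ be the point of
this trajectory where $G=1$. Then $d(P,P_1)\leq\arsinh1<1$. Parametrize
the arc from $P_1$ to $P'$ by arc length $\tau\in[0,\ell]$, so that
$\ell\geq d(P,P')-1$. A prime denotes $d/d\tau$, and we write $B=B_U$. Set
\[
 \kappa=\frac{Q(By,x)}{G},\qquad I(\tau)=\int_0^{\tau}\kappa .
\]
By (\ref{eq;U}) and Lemma \ref{lem;cone}, $\kappa$ is real and
$\kappa\geq1$. By (\ref{eq;dG}),
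\begin{equation}\label{eq;growth}
 \sqrt G=e^{I},\qquad I(\tau)\geq\tau .
\end{equation}

\vspace{.05in}
\noindent\emph{Step 2: comparison with the harmonic metric.}
We claim that along the arc
\begin{equation}\label{eq;Lambda}
 |s|\leq\Lambda\sqrt G .
\end{equation}
Both $|s_0|$ and $|s_1|$ are at least $\sqrt G$. The larger of them is at
least $|s|/2$, because $|s_3|\leq|s_0|$ and $|s_2|\leq|s_1|$. By
Lemma \ref{lem;cone},
\[
 (\sqrt G)'=\frac{Q(By,x)}{\sqrt G}
 \geq\frac{\delta\,|s_0||s_1|}{\sqrt G}\geq\frac{\delta}{2}\,|s| .
\]
By Proposition \ref{prop;bounds}, $|s|'\leq3|s|$. Hence $r=|s|/\sqrt G$
satisfies $r'\leq3r-\frac{\delta}{2}r^2$, and so
$r\leq\max\{r(0),6/\delta\}$. Finally,
$r(0)=|s(P_1)|\leq e^3|s(P)|=\sqrt2\,e^3<30$. This proves
(\ref{eq;Lambda}).

\vspace{.05in}
\noindent\emph{Step 3: growth modulo $s$.}
Let $t$ be any flat section with $|t(P_1)|\leq1$. Along the arc, write its
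components in $F$ and $F^{\perp}$ as
\[
 c_1x+\xi\quad\text{and}\quad c_2y+\eta,
 \qquad Q(\xi,x)=Q(\eta,y)=0 .
\]
The function $Q(t,s)=(c_1-c_2)G$ is constant. Evaluating it at $P_1$, we
obtain
\begin{equation}\label{eq;c}
 |c_1-c_2|\leq\Lambda/G .
\end{equation}
Set $H=Q(\eta)-Q(\xi)\geq0$. By Lemma \ref{lem;norms} and
(\ref{eq;Lambda}),
\begin{equation}\label{eq;H}
 |\xi|^2+|\eta|^2\leq\Lambda^2H .
\end{equation}
At $P_1$, where $G=1$, we have $|c_1|^2+|c_2|^2\leq\Lambda^2$. Hence
$H(0)\leq|t(P_1)|^2+|c_1|^2+|c_2|^2\leq2\Lambda^2$.

Applying (\ref{eq;flat}) to $s$ and $t$, we obtain
\begin{align*}
 D'_U\xi&=B\eta-(c_1-c_2)By-c_1'x,\\
 D'_U\eta&=C_U\xi+(c_1-c_2)C_Ux-c_2'y .
\end{align*}
Since $D'$ preserves $Q$, it follows from (\ref{eq;B}) that
\[
 H'=-4\re Q(B\eta,\xi)
 +2\re\Bigl((c_1-c_2)\bigl(Q(By,\xi)-Q(x,B\eta)\bigr)\Bigr).
\]
By (\ref{eq;U}), we have $|Q(By,x)|=\kappa G$. So
Lemma \ref{lem;contraction} and homogeneity give
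\[
 |Q(B\eta,\xi)|\leq(\kappa-\delta)\sqrt{-Q(\xi)Q(\eta)}
 \leq\tfrac12(\kappa-\delta)H .
\]
The operator norm of $B$ is $1$. By (\ref{eq;Lambda}) and (\ref{eq;H}),
\[
 |Q(By,\xi)|+|Q(x,B\eta)|\leq|y||\xi|+|x||\eta|
 \leq\Lambda^2\sqrt G\sqrt H .
\]
Together with (\ref{eq;growth}) and (\ref{eq;c}), these estimates give
\[
 H'\leq2(\kappa-\delta)H+2\Lambda^3e^{-I}\sqrt H .
\]
Since $\kappa\geq1\geq\delta$, for every $\epsilon>0$ we obtain
\[
 \bigl(e^{-I+\delta\tau}\sqrt{H+\epsilon}\bigr)'
 \leq\Lambda^3e^{-2I+\delta\tau}\leq\Lambda^3e^{-\tau}.
\]
Integrating and letting $\epsilon\to0$, we conclude that
$\sqrt H\leq(\sqrt2\Lambda+\Lambda^3)e^{I-\delta\tau}
\leq2\Lambda^3e^{I-\delta\tau}$.
Now $t-c_2s=(c_1-c_2)x+\xi+\eta$. Therefore
\begin{equation}\label{eq;quotient}
 |t-c_2s|\leq\Lambda^2e^{-I}+2\Lambda^4e^{I-\delta\tau}
 \leq3\Lambda^4e^{I-\delta\tau}.
\end{equation}

\vspace{.05in}
\noindent\emph{Step 4: singular values.}
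Set $T=T_{P_1,P'}$, and let $\pi$ be the $h$-orthogonal projection of
$E_{P'}$ onto the orthogonal complement of $s(P')$. The operator $T-\pi T$
has rank at most one. Hence, by (\ref{eq;quotient}),
\[
 \sigma_2(T)\leq\sigma_1(\pi T)\leq3\Lambda^4e^{I(\ell)-\delta\ell}.
\]
On the other hand,
$\sigma_1(T)\geq|s(P')|/|s(P_1)|\geq e^{I(\ell)}/\Lambda$. So
$\sigma_1(T)/\sigma_2(T)\geq e^{\delta\ell}/(3\Lambda^5)$. Finally,
$T_{P,P'}=T\circ T_{P,P_1}$, and both $T_{P,P_1}$ and its inverse have
norm at most $e^3$. So the ratio for $T_{P,P'}$ is at least $e^{-6}$ times
the ratio for $T$. Since $\ell\geq d(P,P')-1$, the theorem follows.
\hfill\qed

\subsection{The case of a compact surface}

We use the following characterization, due to Kapovich, Leeb and Porti
\cite{KLP} and to Bochi, Potrie and Sambarino \cite{BPS}. Let $\Gamma$ be
a closed surface group with word length $|\cdot|$. A representation
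$\rho:\Gamma\to\PU(m,n+1)$ is projective Anosov if and only if there are
$a,C>0$ such that
\begin{equation}\label{eq;anosov}
 \log\frac{\sigma_1(\rho(\gamma))}{\sigma_2(\rho(\gamma))}
 \geq a|\gamma|-C\qquad(\gamma\in\Gamma).
\end{equation}

We also recall some facts from \cite{BGG}. Let $\mu$ be the slope of $E$.
Up to sign, the Toledo invariant of $\rho$ is
$2\bigl(\deg(E_0\oplus E_2)-(n+1)\mu\bigr)$. In real rank two, $\rho$ is
maximal when the absolute value of this number is $2|\chi(X)|$. A
$\U(p,p)$-harmonic bundle is maximal if one of the two components of its
Higgs field is an isomorphism.

\begin{thm}\label{thm;compact}
Let $X$ be compact. If $\|\theta_2\|<1$ at one point, then $\rho$ is
projective Anosov. Otherwise the summand $E'$ of
Proposition \ref{prop;equality} is a maximal $\U(k+1,k+1)$-harmonic
bundle. In the latter case, if $m=2$ or $n=1$, then $\rho$ is maximal.
\end{thm}
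\pf
The bundle is complete. Suppose that $\|\theta_2\|<1$ at one point. By
Propositions \ref{prop;bounds} and \ref{prop;equality}, this holds at
every point. So $b<1$ by compactness. In particular, $X$ is not a torus.
Indeed, on a torus $g$ would satisfy $\int K_g=0$, and $\pi_1(X)$ would be
abelian; we exclude this as follows. By Theorem \ref{thm;gap} and the
Milnor--\v{S}varc lemma, the estimate (\ref{eq;anosov}) holds for
$\Gamma=\pi_1(X)$, because the singular values of $\rho(\gamma)$ with
respect to $h_P$ are, up to a common factor, those of $T_{\gamma P,P}$.
A finitely generated group with a representation satisfying
(\ref{eq;anosov}) is word hyperbolic \cite{KLP,BPS}. Hence $X$ has genus
at least two, and $\rho$ is projective Anosov.

Suppose instead that $\|\theta_2\|\equiv1$, and let $E=E'\oplus E''$ be as
in Proposition \ref{prop;equality}. The map
\[
 \theta_0\oplus\theta_2:E_0\oplus V\longrightarrow(E_1\oplus W)\otimes K_X
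\]
is an isomorphism. So $E'$ is a maximal $\U(k+1,k+1)$-harmonic bundle. If
$m=2$ or $n=1$, then $k=1$, and $E''$ is contained in $E_2$ or in $E_3$.
By the Hitchin equation, $\deg E'=4\mu$ and $\deg E''=\mu\rank E''$. Hence
$E''$ does not contribute to the Toledo invariant. Moreover,
\[
 \deg(E_0\oplus V)+\deg(E_1\oplus W)=4\mu,\qquad
 \deg(E_0\oplus V)-\deg(E_1\oplus W)=-2\chi(X).
\]
So the Toledo invariant is $2(\deg(E_0\oplus V)-2\mu)=-2\chi(X)$, and
$\rho$ is maximal.
\hfill\qed

\vspace{.1in}
Combining Theorem \ref{thm;separation} and Theorem \ref{thm;compact}, we
obtain both parts of Conjecture \ref{conj;LZ}.

\begin{thebibliography}{99}

\bibitem{BPS}
J.~Bochi, R.~Potrie and A.~Sambarino,
\emph{Anosov representations and dominated splittings},
J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem{BGG}
S.~Bradlow, O.~Garc\'{\i}a-Prada and P.~Gothen,
\emph{Surface group representations and $\U(p,q)$-Higgs bundles},
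J. Differential Geom. \textbf{64} (2003), 111--170.

\bibitem{BD}
S.~Bronstein and C.~Davalo,
\emph{Anosov deformations of Barbot representations}, preprint (2025).

\bibitem{BDL}
S.~Bronstein, C.~Davalo and Q.~Li,
\emph{Anosov representations from cyclic Higgs bundles},
arXiv:2611.14302.

\bibitem{BILW}
M.~Burger, A.~Iozzi, F.~Labourie and A.~Wienhard,
\emph{Maximal representations of surface groups: symplectic Anosov
structures}, Pure Appl. Math. Q. \textbf{1} (2005), 543--590.

\bibitem{Calabi}
E.~Calabi,
\emph{An extension of E.~Hopf's maximum principle with an application to
Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem{ChengYau}
S.~Y.~Cheng and S.~T.~Yau,
\emph{Differential equations on Riemannian manifolds and their geometric
applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem{CTT}
B.~Collier, N.~Tholozan and J.~Toulisse,
\emph{The geometry of maximal representations of surface groups into
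$\mathrm{SO}_0(2,n)$}, Duke Math. J. \textbf{168} (2019), 2873--2949.

\bibitem{Filip}
S.~Filip,
\emph{Uniformization of some weight 3 variations of Hodge structure, the
Anosov property, and Lyapunov exponents}, arXiv:2110.07533.

\bibitem{GW}
O.~Guichard and A.~Wienhard,
\emph{Anosov representations: domains of discontinuity and applications},
Invent. Math. \textbf{190} (2012), 357--438.

\bibitem{KLP}
M.~Kapovich, B.~Leeb and J.~Porti,
\emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean
buildings}, Geom. Topol. \textbf{22} (2018), 3827--3923.

\bibitem{Labourie}
F.~Labourie,
\emph{Anosov flows, surface groups and curves in projective space},
Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{LTW}
F.~Labourie, J.~Toulisse and M.~Wolf,
\emph{Plateau problems for maximal surfaces in pseudo-hyperbolic spaces},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem{LM}
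Q.~Li and T.~Mochizuki,
\emph{Complete solutions of Toda equations and cyclic Higgs bundles over
non-compact surfaces}, arXiv preprint (2020).

\bibitem{LZ}
Q.~Li and J.~Zhang,
\emph{Non-maximal quasi-isometric $\PU_{2,n+1}$-representations via
alternating surfaces in complex pseudo-hyperbolic spaces},
arXiv:2609.24672.

\bibitem{Rugh}
H.~H.~Rugh,
\emph{Cones and gauges in complex spaces: spectral gaps and complex
Perron--Frobenius theory}, Ann. of Math. \textbf{171} (2010), 1707--1752.

\bibitem{Zhang}
J.~Zhang,
\emph{Non-maximal Anosov representations from surface groups to
$\mathrm{SO}_0(2,3)$}, preprint (2024).

\end{thebibliography}

\end{document}
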